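# Sharp Cheeger inequalities for the mean isoperimetric spectrum and for disjointly supported functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daneshgar, Hajiabolhassan and Javadi bounded the $k$th mean isoperimetric constant $\iota_k$ by the mean of the low Laplacian eigenvalues, under a hypothesis on nodal domains. We prove without that hypothesis that $\iota_k\le C(\bar\lambda_k\log 2k)^{1/2}$, and we give a refinement that is optimal for each profile of eigenvalue bounds. The proof has two ingredients.

First, every weighted graph carries $k$ disjointly supported functions with Rayleigh quotients at most $C\max_m\lambda_{k+1-m}\log 2m$. This strengthens Li's recent sharp higher-order Cheeger inequality. For graphs excluding a fixed minor, the bound is $O(\lambda_k)$.

Second, $\iota_k$ is within a factor 90 of the mean of the first $k$ max-isoperimetric constants.

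## 1. Introduction

### Setting

A *weighted graph* is a finite set $V$ with masses $\mu(v)>0$ and symmetric weights $w_{uv}\ge0$ for $u\ne v$. Its edges are the pairs with $w_{uv}>0$. Norms and inner products of functions are those of $\ell^2(\mu)$. Put

$$\mathcal E(f)=\sum_{\{u,v\}}w_{uv}(f(u)-f(v))^2,\qquad R(f)=\frac{\mathcal E(f)}{\|f\|^2},\qquad Lf(u)=\frac1{\mu(u)}\sum_vw_{uv}(f(u)-f(v)).$$

The eigenvalues of $L$ are $0=\lambda_1\le\lambda_2\le\cdots$, and $\bar\lambda_k=\frac1k\sum_{i\le k}\lambda_i$.

Write $w(X,Y)$ for the total weight between disjoint sets $X$ and $Y$. Let $\partial S=w(S,S^c)$, and let $\phi(S)=\partial S/\mu(S)$ be the conductance. For $1\le k\le|V|$ define

$$\iota_k=\min\frac1k\sum_{i=1}^k\phi(S_i),\qquad \rho_k=\min\max_{i\le k}\phi(S_i),\qquad \Lambda_k=\min\max_{i\le k}R(f_i).$$

The first two minima are over $k$ disjoint nonempty sets. The third is over $k$ nonzero functions with disjoint supports, which may be taken nonnegative.

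The graph is *normalized* if $\sum_vw_{uv}\le\mu(u)$ for all $u$. This covers the directed setting of [DHJ]. For a Markov kernel $K$ with positive stationary law $\pi$, take $\mu=\pi$ and $w_{uv}=\frac12(\pi(u)K(u,v)+\pi(v)K(v,u))$. Then $\iota_k$ and $\lambda_k$ are exactly the quantities studied there.

For normalized graphs we use the standard inequalities (see [LOT])

$$\lambda_k/2\le\Lambda_k\le\rho_k\le\min\{1,\sqrt{2\Lambda_k}\}.\tag{1}$$

Logarithms are natural, and $C,c$ denote positive absolute constants.

### Previous results

**The mean constant.** Daneshgar, Hajiabolhassan and Javadi [DHJ] proved $\bar\lambda_k\le\iota_k$. They also proved $\iota_k\le(2\frac{k+1}k\bar\lambda_{k+1})^{1/2}$, provided that eigenfunctions for $\lambda_2,\dots,\lambda_{k+1}$ have suitable pairwise disjoint nodal parts.

**The max constant.** Lee, Oveis Gharan and Trevisan [LOT] proved $\rho_k\le Ck^2\sqrt{\lambda_k}$ and $\rho_k\le C\sqrt{\lambda_{2k}\log 2k}$; see also [LRTV]. Lau obtained $\rho_k\le C(\log 2k)^{3/2}\sqrt{\lambda_k}$, as reported in [Li]. In September 2026, Li [Li] proved

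$$\rho_k\le C\sqrt{\lambda_k\log 2k}.\tag{2}$$

This also bounds $\iota_k$, but in terms of $\lambda_k$, which can be as large as $k\bar\lambda_k$.

**Disjointly supported functions.** The comparison of $\Lambda_k$ with $\lambda_k$ goes back to Miclo [Mi]; see also [DJM]. In [LOT] it is shown that $\Lambda_k\le Ck^6\lambda_k$ and $\Lambda_k\le C\lambda_{2k}\log^22k$. A related bound for partitions with buffers has one logarithm but uses $\lambda_{\lfloor(1+\delta)k\rfloor}$ [MMSV]. An earlier paper of Li, described in [Li, §1], produces disjointly supported functions and yields a polylogarithmic bound weaker than (2).

**Excluded minors and spectral gaps.** For graphs with no $K_h$ minor, $\rho_k\le Ch^2\sqrt{\lambda_{2k}}$ [LOT]. Bounds with index $k$ and a constant independent of $k$ are known for trees and cycles [Mi, DJM]. Kwok, Lau, Lee, Oveis Gharan and Trevisan [KLLOT] proved $\rho_k\le Clk^6\lambda_k/\sqrt{\lambda_l}$ for $l>k$.

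### New results

In Theorems A and B, $\beta$ denotes either of the following functions:

* $\beta(m)=\log 2m$, for an arbitrary graph;
* the constant function $\beta(m)=\log^2h$, if the graph has no $K_h$ minor ($h\ge3$).

**Theorem A.** Every normalized graph satisfies

$$\iota_k\le C\max_{1\le m\le k}\frac mk\sqrt{\beta(m)\,\lambda_{k+1-m}}.\tag{3}$$

In particular,

$$\bar\lambda_k\le\iota_k\le C\sqrt{\beta(k)\,\bar\lambda_k}.\tag{4}$$

If $k<|V|$ and $\lambda_{k+1}>0$, then also

$$\iota_k\le C\beta(k)\frac{\bar\lambda_k}{\sqrt{\lambda_{k+1}}},\qquad \rho_k\le C\beta(k)\frac{\lambda_k}{\sqrt{\lambda_{k+1}}}.\tag{5}$$

**Theorem B.** Every weighted graph satisfies

$$\Lambda_k\le C\max_{1\le m\le k}\beta(m)\,\lambda_{k+1-m}.$$

In particular, $\Lambda_k\le C\lambda_k\log 2k$ always, and $\Lambda_k\le C\lambda_k$ for planar graphs.

By (1), Theorem B implies (2). It goes beyond (2) in three ways.

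* It bounds $\Lambda_k$, which can be much larger than $\rho_k^2$.
* It charges $\log 2m$ only to the $m$th eigenvalue from the top. For example, it gives $\rho_k\le C\sqrt{\lambda_k}$ whenever $\lambda_{k-1}\le\lambda_k/\log 2k$.
* For graphs with an excluded minor, the constant does not depend on $k$.

The next result is an analogue of Ky Fan's principle for conductance.

**Theorem C.** Every weighted graph satisfies
$$\sum_{j\le k}\rho_j\le k\,\iota_k\le90\sum_{j\le k}\rho_j.$$

Finally, for general graphs, (3) and Theorem B are optimal for each profile of eigenvalue bounds.

**Theorem D.** Let $0=a_1\le\dots\le a_k$ satisfy $a_{k+1-m}\log 2m\le1$ for all $m$. Take suprema over all normalized graphs with $\lambda_i\le a_i$ for $i\le k$. Then, up to absolute constant factors,

$$\sup\Lambda_k\asymp\sup\rho_k^2\asymp\max_m a_{k+1-m}\log 2m,\qquad \sup\iota_k\asymp\max_m\frac mk\sqrt{a_{k+1-m}\log 2m}.$$

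The bounds on $\iota_k$ also hold, at the cost of a factor 2, when the sets must partition $V$. This is the normalized cut problem. Indeed, replace a set of largest mass by the complement of the union of the others. Its conductance is then at most the sum of the other conductances (compare [DJ]).

We have not optimized the constants, and those in Theorems A and B are very large.

### Method and credit

Localizing the radially projected spectral embedding is the method of [LOT]. Lau and Li use cuts that cannot be improved by passing to a subset, and Li counts local eigenvalues with a truncation to obtain exactly $k$ sets.

For Theorem B we replace such cuts by subsolutions of a semilinear equation, which we call *cells*. We select cells greedily, with a dimension count that loses only a constant factor. This is what makes the minor-free bound possible. Theorem C follows from a separate exchange argument.

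## 2. Spectral embeddings

Let $W$ be a space of functions with orthonormal basis $f_1,\dots,f_d$. Define

$$F=(f_1,\dots,f_d),\qquad \mathcal E(F)=\sum_i\mathcal E(f_i),\qquad \nu_W(v)=\mu(v)|F(v)|^2.$$

The measure $\nu_W$ does not depend on the basis and has total mass $d$. Extending a basis shows that $\nu_{W'}\le\nu_W$ whenever $W'\subseteq W$.

On $V'=\{F\ne0\}$ put $x_v=F(v)/|F(v)|$. Orthonormality gives

$$\sum_{u\in V'}\nu_W(u)\langle x_u,x\rangle^2=1\quad\text{for every unit vector }x.\tag{6}$$

Also, for $u,v\in V'$,

$$|F(u)-F(v)|^2=(|F(u)|-|F(v)|)^2+|F(u)||F(v)|\,|x_u-x_v|^2.\tag{7}$$

Suppose that $\theta:V'\to[0,1]$ satisfies $|\theta(u)-\theta(v)|\le\kappa|x_u-x_v|$ on the edges inside $V'$. Let $\psi=\theta|F|$, extended by zero. By (7), on every edge,

$$|\psi(u)-\psi(v)|\le(1+\kappa)|F(u)-F(v)|.\tag{8}$$

We need the following variant of the polynomial bound of [LOT], and only for bounded $n$.

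**Lemma 1.** Let $W$ be an $n$-dimensional space of functions supported in $S$, with $\mathcal E(f)\le T\|f\|^2$ on $W$. Then $S$ carries $n$ disjointly supported nonzero functions with $R\le676n^7T$.

*Proof.* Take a uniformly shifted grid of cubes of side $1/(2n)$ in $\mathbb R^n$. Unit vectors in one cube have squared inner product at least $1-1/(4n)$. By (6), the vertices with $x_v$ in a given cube have $\nu_W$-mass at most $1+1/(3n)$.

Call $v$ *deep* if $x_v$ is at distance at least $\varepsilon=1/(12n^3)$ from all grid hyperplanes. This fails with probability at most $4n^2\varepsilon=1/(3n)$. Fix a shift for which the deep vertices have mass at least $n-1/3$, and weigh each cube by the mass of its deep vertices.

Each cube of weight at least $1/4$ forms a group by itself. Merge the others greedily into groups of weight in $[1/4,1/2)$, leaving weight less than $1/4$ unused. There are at least $n$ groups, because
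$$(n-1)\Big(1+\frac1{3n}\Big)+\frac14<n-\frac13 .$$

For each group, let $O$ be the union of its open cubes and put $\theta(v)=\min\{1,\operatorname{dist}(x_v,O^c)/\varepsilon\}$. The resulting functions $\theta|F|$ have disjoint supports in $S$ and squared norms at least $1/4$. By (8), each has energy at most $(13n^3)^2nT$. ∎

## 3. Cells

Orient each edge $uv$ and write $\nabla f=f(u)-f(v)$ and $\bar f=(f(u)+f(v))/2$. Define

$$\mathcal E_g(f)=\sum_{\text{edges}}w\,\bar g^2(\nabla f)^2.$$

The product rule $\nabla(gf)=\bar g\nabla f+\bar f\nabla g$ gives

$$\mathcal E(gf)\le2\mathcal E_g(f)+2\mathcal E_f(g),\qquad \mathcal E_f(g)\le2\mathcal E(gf)+2\mathcal E_g(f).\tag{9}$$

Fix $\tau>0$. Put $b=128$ and $g^\circ=(g-\frac12)_+$.

**Definition.** A *cell* is a nonzero function $g:V\to[0,1]$ such that

$$Lg+\tau g\le b\tau g^\circ\quad\text{on }\operatorname{supp}g.$$

Its *core* is the set $\{g>1/2\}$.

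**Lemma 2.** If $\psi\ge0$ is nonzero and $R(\psi)\le\tau$, then some cell is supported in $\operatorname{supp}\psi$.

*Proof.* Let $g$ minimize
$$J(g)=\mathcal E(g)+\tau\|g\|^2-b\tau\|g^\circ\|^2$$
over the compact set $0\le g\le\mathbf 1_{\operatorname{supp}\psi}$. Where $g(v)>0$ we may decrease $g(v)$, so $\partial J/\partial g(v)\le0$. This is the cell inequality.

It remains to show that $\min J<0$, so that $g\ne0$. We use Maz'ya's dyadic truncation. For $j\in\mathbb Z$ let $g_j=\min\{1,(2^{-j}\psi-1)_+\}$. The functions $2^jg_j$ are nonnegative nondecreasing functions of $\psi$, and they sum to $\psi$. Hence
$$\sum_j4^j\mathcal E(g_j)\le\mathcal E(\psi),\qquad \sum_j4^j\|g_j\|^2\le\|\psi\|^2.$$
If $2^{j+1}\le\psi(v)<2^{j+2}$, then $g_j(v)=1$ and $4^jg_j^\circ(v)^2>\psi(v)^2/64$. Therefore
$$\sum_j4^jJ(g_j)<(2-b/64)\tau\|\psi\|^2=0,$$
and some $J(g_j)$ is negative. ∎

For a cell $g$, consider the quadratic form
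$$q_g(f)=\mathcal E_g(f)-\tfrac\tau2\|gf\|^2$$
on $\mathbb R^V$. Let $N_g$ be the span of its eigenvectors with negative eigenvalues, and let $n_g=\dim N_g$. Constant functions make the form negative, so $n_g\ge1$. By definition,

$$\|gf\|^2\le\tfrac2\tau\,\mathcal E_g(f)\qquad(f\in N_g^\perp).\tag{10}$$

**Lemma 3.** Let $g$ be a cell.

(a) For every $f$, we have $\mathcal E_f(g)\le4\mathcal E_g(f)+b\tau\|gf\|^2$.

(b) For $1\le n\le n_g$, the core of $g$ carries $n$ disjointly supported nonzero functions with $R\le Cn^7\tau$.

*Proof.* Expanding edge by edge gives the identity
$$\mathcal E(gf)=\langle Lg,gf^2\rangle+\sum_{\{u,v\}}w_{uv}\,g(u)g(v)(\nabla f)^2.$$
Since $g(u)g(v)\le\bar g^2$, the cell inequality yields

$$\mathcal E(gf)+\tau\|gf\|^2\le\mathcal E_g(f)+b\tau\langle gf,g^\circ f\rangle.\tag{11}$$

Part (a) follows from (9), (11) and $g^\circ\le g/2$.

For (b), let $0\ne f\in N_g$, so that $\mathcal E_g(f)<\frac\tau2\|gf\|^2$. Then (11) and Cauchy–Schwarz give
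$$0<\|gf\|\le2b\|g^\circ f\|.$$
We have $0\le g^\circ\le g$ and $|\nabla g^\circ|\le|\nabla g|$. Thus (9) and (a) give

$$\mathcal E(g^\circ f)\le10\,\mathcal E_g(f)+2b\tau\|gf\|^2\le(2b+5)\tau\|gf\|^2\le9b^3\tau\|g^\circ f\|^2.$$

So $g^\circ N_g$ is an $n_g$-dimensional space, supported in the core, on which $R\le9b^3\tau$. Apply Lemma 1 to an $n$-dimensional subspace. ∎

## 4. Obtaining exactly $k$ functions

Let $E_k$ be the span of orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$.

**Proposition 4.** Let $\sigma\ge\lambda_k$ with $\sigma>0$. Suppose that for every subspace $W\subseteq E_k$ of dimension $d\ge1$ there is a random function $\psi\ge0$ such that

* (i) $\frac12\nu_W(v)\le\mu(v)\,\mathbb E\psi(v)^2\le\nu_W(v)$ for all $v$;
* (ii) $\mathbb E\,\mathcal E(\psi)\le\sigma d$;
* (iii) $\mathbb E\big[\|\psi\|^2\,\nu_W(\operatorname{supp}\psi)\big]\le5d$.

Then $\Lambda_k\le C\sigma$.

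*Proof.* Set $\tau=10^5\sigma$ and $M=10^6$. Call a cell $g$ *small* if $n_g\le M$, and *large* otherwise. For cells $g_1,\dots,g_p$ and $0\le s\le p$ define

$$G_s=\Big(\sum_{i\le s}g_i^2\Big)^{1/2},\qquad W_s=E_k\cap\bigcap_{i\le s,\ g_i\text{ small}}N_{g_i}^\perp .$$

Call the sequence *admissible* if, for $1\le s\le p$,

$$\operatorname{supp}g_s\subseteq\{G_{s-1}<\tfrac12\},\qquad \nu_{W_{s-1}}(\operatorname{supp}g_s)\le40.\tag{12}$$

The first condition makes the cores pairwise disjoint. It also gives $G_p^2\le5/4$, by considering the last cell that is nonzero at a given vertex. Consequently

$$\sum_s\mathcal E_{g_s}(f)\le\tfrac54\mathcal E(f)\quad\text{for all }f.\tag{13}$$

We claim that an admissible sequence can be extended whenever

$$\sum_{s\le p}\min\{n_{g_s},M\}<k.\tag{14}$$

This suffices. Starting from the empty sequence, the sum reaches $k$ after at most $k$ extensions. Lemma 3(b) then gives at least $k$ disjointly supported functions with $R\le CM^7\tau$.

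Assume (14). Write $G=G_p$, $W=W_p$ and $d=\dim W$, and let $z$ be the number of large cells. Then
$$d\ge k-\sum_{g_s\text{ small}}n_{g_s}>Mz.$$
In particular $d\ge1$.

*Step 1: the existing cells carry little of $\nu_W$.* For the small cells, apply (10) to an orthonormal basis of $W$, and use (13) and $\mathcal E(F)\le\sigma d$. For the large cells, use $\nu_W\le\nu_{W_{s-1}}$ and (12). This gives

$$\sum_vG(v)^2\nu_W(v)\le\frac2\tau\cdot\frac54\,\sigma d+40z\le10^{-4}d.\tag{15}$$

*Step 2: cutting them off costs little energy.* Let $\eta=(1-2G)_+$. The triangle inequality in $\mathbb R^p$ gives $(\nabla\eta)^2\le4\sum_s(\nabla g_s)^2$. By (9), Lemma 3(a) and (13), every $f$ satisfies

$$\mathcal E(\eta f)\le2\mathcal E(f)+8\sum_s\mathcal E_f(g_s)\le42\,\mathcal E(f)+8b\tau\|Gf\|^2.$$

Let $\psi$ be the random function for $W$. By (i) and (15), $\mathbb E\|G\psi\|^2\le10^{-4}d$. With (ii) we obtain

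$$\mathbb E\,\mathcal E(\eta\psi)\le(42\cdot10^{-5}+1024\cdot10^{-4})\,\tau d<0.11\,\tau d.\tag{16}$$

*Step 3: enough mass remains.* Since $\eta+2G\ge1$, we have $\eta^2\ge\frac12-4G^2$. By (i),
$$\mathbb E\|\eta\psi\|^2\ge(\tfrac14-4\cdot10^{-4})d.$$
Let $\Omega$ be the event $\nu_W(\operatorname{supp}\psi)\le40$. By (iii), $\mathbb E[\|\psi\|^2\mathbf 1_{\Omega^c}]\le d/8$. Hence

$$\mathbb E\big[\|\eta\psi\|^2\mathbf 1_\Omega\big]>0.12\,d.\tag{17}$$

By (16) and (17), some outcome in $\Omega$ has $\mathcal E(\eta\psi)<\tau\|\eta\psi\|^2$. Lemma 2 gives a cell $g_{p+1}$ supported in $\operatorname{supp}(\eta\psi)$. It satisfies both conditions in (12). ∎

## 5. Proof of Theorem B

If $\lambda_k=0$, the graph has at least $k$ components and $\Lambda_k=0$. Otherwise we verify the hypothesis of Proposition 4. Fix $W\subseteq E_k$ of dimension $d\ge1$, and use the notation of Section 2 with $\nu=\nu_W$. By (6), for each $v\in V'$,

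$$\nu\{u:\langle x_u,x_v\rangle\ge\tfrac12\}\le4.\tag{18}$$

### General graphs

We use a soft form of Gaussian thresholding; compare the orthogonal separators in [MMSV]. Let $X$ be a standard normal variable with density $\gamma$, and put

$$t=\sqrt{60\log 2d},\qquad A=\mathbb E(X-t)_+^2,\qquad \chi(s)=(s-t)_+/\sqrt A .$$

Since $t\ge1$,
$$A\ge\gamma(t)\int_0^{1/t}s^2e^{-ts-s^2/2}\,ds\ge\frac{\gamma(t)}{14t^3}.$$
As $\mathbb P(X>t)\le\gamma(t)/t$, we have $\mathbb E\chi(X)^2=1$ and $\mathbb E\chi'(X)^2\le14t^2$.

Let $Z$ be a standard Gaussian vector in $\mathbb R^d$, and put $X_v=\langle Z,x_v\rangle$. Define $\psi(v)=|F(v)|\chi(X_v)$ on $V'$, and $\psi=0$ elsewhere. Property (i) is immediate.

*Property (ii).* Let $r=\langle x_u,x_v\rangle$, and let $c_n$ be the coefficients of $\chi$ in the orthonormal Hermite basis. Then

$$1-\mathbb E\chi(X_u)\chi(X_v)=\sum_nc_n^2(1-r^n)\le(1-r)\sum_nnc_n^2=(1-r)\,\mathbb E\chi'(X)^2 .$$

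Expanding the square and comparing with (7) gives
$$\mathbb E(\psi(u)-\psi(v))^2\le14t^2|F(u)-F(v)|^2.$$
This also holds when $F(u)$ or $F(v)$ is zero.

Put $\Theta=\max_m\lambda_{k+1-m}\log 2m$. Since $W\subseteq E_k$, eigenvalue interlacing gives $\mathcal E(F)\le\sum_{m\le d}\lambda_{k+1-m}$. Using $\sum_{m\le d}\log(d/m)\le d$, we get

$$\mathbb E\,\mathcal E(\psi)\le840\,\Theta\sum_{m\le d}\frac{\log 2d}{\log 2m}\le840\,\Theta\sum_{m\le d}\Big(1+\frac{\log(d/m)}{\log2}\Big)\le2520\,\Theta d.$$

So (ii) holds with $\sigma=2520\,\Theta\ge\lambda_k$.

*Property (iii).* Suppose $r<1/2$. Then $X_u+X_v$ has variance at most 3. Apply the inequality $s_+^2\le4e^{\alpha s}/(e\alpha)^2$ with $\alpha=2t/3$:

$$\mathbb E\big[\chi(X_u)^2\mathbf 1_{X_v>t}\big]\le\frac{\mathbb E(X_u+X_v-2t)_+^2}{A}\le\frac{9e^{-2t^2/3}}{e^2t^2A}\le43\,t\,e^{-t^2/6}\le\frac1d.$$

For $r\ge1/2$ the left side is at most 1. By (18),

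$$\mathbb E\big[\|\psi\|^2\nu(\operatorname{supp}\psi)\big]=\sum_{u,v\in V'}\nu(u)\nu(v)\,\mathbb E\big[\chi(X_u)^2\mathbf 1_{X_v>t}\big]\le(4+1)d.$$

Proposition 4 now gives $\Lambda_k\le C\Theta$.

### Graphs with no $K_h$ minor

We use the following consequence of the padded decomposition theorem of Conroy and Filtser [CF, Theorem 1].

> There is $\kappa\le C\log h$ such that every $K_h$-minor-free graph with edge lengths has a random partition with two properties. Every part has diameter at most 1 in the shortest-path metric. For each vertex $v$, the ball of radius $1/\kappa$ about $v$ lies in a single part with probability at least $1/2$.

Edges of length zero may be contracted first, and components may be treated separately.

Apply this to the graph induced on $V'$, with lengths $|x_u-x_v|$ and path distance $D$. Since $D(u,v)\ge|x_u-x_v|$, any $u,v$ in the same part $Q$ satisfy $\langle x_u,x_v\rangle\ge1/2$. So $\nu(Q)\le4$ by (18).

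Put
$$\psi_Q(v)=|F(v)|\min\{1,\kappa D(v,V'\setminus Q)\},$$
with $D(v,\emptyset)=\infty$, and extend it by zero. This function is supported in $Q$. Each edge meets at most two parts, so (8) gives
$$\sum_Q\mathcal E(\psi_Q)\le2(1+\kappa)^2\lambda_kd.$$

If the partition has $N$ parts, choose one part $Q$ uniformly and let $\psi=\sqrt N\psi_Q$. The padding property gives (i). The last display gives (ii) with $\sigma=2(1+\kappa)^2\lambda_k$. The bound $\nu(Q)\le4$ gives (iii). Hence $\Lambda_k\le C\lambda_k\log^2h$. ∎

## 6. Proof of Theorem C

In any family of $k$ disjoint nonempty sets, the $j$th smallest conductance is at least $\rho_j$. This proves the lower bound.

Call a nonempty set $S$ *tight* if no nonempty subset has smaller conductance. Every nonempty set contains a tight set of no larger conductance. If $S$ is tight and $X\subseteq S$, the inequality $\partial(S\setminus X)\ge\phi(S)\mu(S\setminus X)$ rearranges to

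$$w(X,S^c)\le\phi(S)\mu(X)+w(X,S\setminus X).\tag{19}$$

This is the boundary inequality of Lau used in [Li].

Call $S$ *$\theta$-splittable* if it has a partition into nonempty sets $X,Y$ with $w(X,Y)\le\theta\min\{\mu(X),\mu(Y)\}$. If $S$ is also tight, then (19) gives

$$\phi(X),\ \phi(Y)\le\phi(S)+2\theta.\tag{20}$$

**Lemma 5 (exchange).** Let $r>\rho_n$. Let $\mathcal S$ be a family of fewer than $n$ disjoint tight sets of conductance at most $2r$, none of which is $4r$-splittable. Then $\mathcal S$ extends to a family of $n$ disjoint tight sets of conductance at most $2r$.

*Proof.* Take $n$ disjoint sets of conductance at most $r$. Discard each one that contains more than half the mass of some $S\in\mathcal S$. At least $n-|\mathcal S|$ sets survive.

Let $B$ be a survivor, let $U=\bigcup\mathcal S$, and put $X_S=B\cap S$. Since $\mu(X_S)\le\mu(S)/2$ and $S$ is not $4r$-splittable,

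$$4r\,\mu(B\cap U)\le\sum_Sw(X_S,S\setminus X_S)\le\partial B\le r\mu(B).$$

Thus $\mu(B\cap U)\le\mu(B)/4$. By (19),

$$\begin{aligned}\partial(B\setminus U)&=\partial B+w(B\cap U,B\setminus U)-w(B\cap U,B^c)\\&\le\partial B+\sum_S\big(w(X_S,S^c)-w(X_S,S\setminus X_S)\big)\\&\le r\mu(B)+2r\mu(B\cap U)\le\tfrac32r\mu(B).\end{aligned}$$

So $B\setminus U$ is nonempty and has conductance at most $2r$. Add to $\mathcal S$ a subset of least conductance from each of $n-|\mathcal S|$ such sets. ∎

Fix $\varepsilon>0$. Put
$$m_0=k,\qquad m_{i+1}=\lfloor m_i/2\rfloor,\qquad r_i=\rho_{k-m_{i+1}}+\varepsilon.$$
The $r_i$ are nondecreasing. Start with the empty family, and perform the following steps while $m_i\ge1$. Step $i$ begins with $k-m_i$ disjoint tight sets of conductance at most $2r_i$.

* If at least $m_i$ of them are $4r_i$-splittable, split exactly $m_i$ and stop. There are now $k$ sets. By (20), the sum of the conductances increases by at most $18m_ir_i$.
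* Otherwise, delete all the $4r_i$-splittable sets. Use Lemma 5 to extend the rest to $k-m_{i+1}$ sets. Fewer than $2m_i$ sets are added, so the sum increases by at most $4m_ir_i$.

The process ends with $k$ disjoint sets. Letting $\varepsilon\to0$ gives
$$k\iota_k\le18\sum_{i:\,m_i\ge1}m_i\,\rho_{k-m_{i+1}}.$$

For each such $i$, let $I_i=\{j:m_{i+2}<j\le m_{i+1}\}$ if $m_{i+1}\ge1$, and $I_i=\{0\}$ otherwise. These are disjoint subsets of $\{0,\dots,k-1\}$. We have $m_i\le2m_{i+1}+1\le5|I_i|$, and $\rho_{k-m_{i+1}}\le\rho_{k-j}$ for $j\in I_i$. Hence $k\iota_k\le90\sum_{j\le k}\rho_j$. ∎

## 7. Proof of Theorem A

The graph is now normalized. The next lemma is a local form of the step-function argument of [KLLOT].

**Lemma 6.** Let $0<T\le1$, and let $f\ge0$ be nonzero. Suppose that $\operatorname{supp}f$ does not carry two disjointly supported nonzero functions with $R<T$. Then some nonempty $S\subseteq\operatorname{supp}f$ has $\phi(S)\le9R(f)/\sqrt T$.

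*Proof.* Normalize $\|f\|=1$ and write $R=R(f)$. By continuity, there is $t\in[0,\max f]$ for which $(\min\{f,t-f\})_+$ and $(f-t)_+$ have equal norms. These two functions have disjoint supports in $\operatorname{supp}f$, and each has energy at most $R$. By hypothesis, their common squared norm is at most $R/T$. With $D(s)=\operatorname{dist}(s,\{0,t\})$, this says $\|D(f)\|^2\le2R/T$.

Let $H(x)=\int_0^xD(s)\,ds$. For $0\le x\le t$ we have $H(x)\ge x^2/4$. For $x\ge t$ we have $H(x)=t^2/4+(x-t)^2/2\ge x^2/6$. Thus $\sum_v\mu(v)H(f(v))\ge1/6$.

Since $D$ is 1-Lipschitz,
$$|H(x)-H(y)|\le\tfrac12|x-y|\big(D(x)+D(y)+|x-y|\big).$$
By Cauchy–Schwarz and normalization,

$$\sum_{\text{edges}}w\,|\nabla H(f)|\le\sqrt{R\cdot\tfrac12\|D(f)\|^2}+\frac R2\le\frac{3R}{2\sqrt T}.$$

By the coarea formula, some nonempty set $\{H(f)>s\}$ with $s\ge0$ has conductance at most $9R/\sqrt T$. ∎

**Lemma 7.** If $l/2\le n<l\le|V|$ and $\Lambda_l>0$, then $\rho_{2n-l+1}\le9\Lambda_n/\sqrt{\Lambda_l}$.

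*Proof.* If $\Lambda_n=\Lambda_l$, use (1). Otherwise take $n$ disjointly supported nonnegative functions with $R\le\Lambda_n<\Lambda_l$. Fewer than $l-n$ of their supports can carry two disjointly supported functions with $R<\Lambda_l$, since otherwise we would obtain $l$ such functions. Apply Lemma 6 with $T=\Lambda_l$ to the remaining functions, of which there are at least $2n-l+1$. ∎

For $1\le i<l$, apply Lemma 7 with $n=\lceil(i+l-1)/2\rceil$. Each $n$ occurs at most twice, so

$$\sum_{i<l}\rho_i\le\frac{18}{\sqrt{\Lambda_l}}\sum_{n<l}\Lambda_n.\tag{21}$$

*Proof of (3).* If $\Lambda_k=0$, then $\iota_k=0$ by (1). Otherwise combine Theorem C, inequality (21) with $l=k$, and $\rho_k\le\sqrt{2\Lambda_k}$:

$$k\iota_k\le\frac{1620}{\sqrt{\Lambda_k}}\sum_{j=1}^k\Lambda_{k+1-j}.$$

Let $B=\max_mm\sqrt{\beta(m)\lambda_{k+1-m}}$, and let $C_0$ be the constant in Theorem B. Since $\beta$ is nondecreasing, that theorem gives

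$$\Lambda_{k+1-j}\le C_0\max_{j\le m\le k}\beta(m-j+1)\lambda_{k+1-m}\le C_0B^2/j^2.$$

Also $\Lambda_{k+1-j}\le\Lambda_k$. Therefore

$$\sum_{j=1}^k\Lambda_{k+1-j}\le\int_0^\infty\min\{\Lambda_k,\,C_0B^2/x^2\}\,dx=2B\sqrt{C_0\Lambda_k}.$$

So $k\iota_k\le CB$, which is (3).

*Proof of (4).* The lower bound is [DHJ, Theorem 2]. The upper bound follows from (3) and $m\lambda_{k+1-m}\le k\bar\lambda_k$.

*Proof of (5).* Take $l=k+1$. For $\iota_k$, use Theorem C and (21). For $\rho_k$, use Lemma 7 with $n=k$. In both cases, finish with $\Lambda_n\le C\beta(k)\lambda_n$ for $n\le k$ and $\Lambda_{k+1}\ge\lambda_{k+1}/2$. ∎

## 8. Proof of Theorem D

The upper bounds follow from Theorems A and B and from (1). For the lower bounds we discretize the Gaussian noise graph, a standard example in this subject (compare [LRTV, LOT]).

**Lemma 8.** Let $m\ge1$ and $0<a\le1/\log 2m$. There is a normalized graph with $\mu(V)=1$ and $\lambda_{m+1}\le a$ that has the following property. For $2\le i\le m+1$, every nonempty set of mass at most $1/i$ has conductance at least $c\sqrt{a\log i}$.

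*Proof.* Let $Z,Z'$ be independent standard Gaussian vectors in $\mathbb R^m$. Put $Z_\alpha=Z\cos\alpha+Z'\sin\alpha$ and $\vartheta=\sqrt a$.

Partition $\mathbb R$ into finitely many intervals of positive length, and take the product boxes in $\mathbb R^m$ as vertices. Set
$$\mu(u)=\mathbb P(Z_0\in u),\qquad w_{uv}=\mathbb P(Z_0\in u,\ Z_\vartheta\in v).$$
Then $\mathcal E(f)=\frac12\mathbb E(f(Z_0)-f(Z_\vartheta))^2$.

For a coordinate function, the corresponding Rayleigh quotient is $1-\cos\vartheta\le a/2$. By approximation in $L^2$, we can choose the intervals so that some nonzero mean-zero step function $s$ has $R(s(z_1))\le a$. The functions $1,s(z_1),\dots,s(z_m)$ are orthogonal both in $\ell^2(\mu)$ and for $\mathcal E$. Hence $\lambda_{m+1}\le a$.

Let $S$ be a union of boxes with $0<\mu(S)\le1/i$, and put
$$p(\alpha)=\mathbb P(Z_\alpha\notin S\mid Z_0\in S).$$
Then $\phi(S)=p(\vartheta)$. Rotation invariance and a union bound give $p(n\vartheta)\le np(\vartheta)$, as in [KO].

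Nelson's hypercontractive inequality [Ne] gives
$$\mathbb P(Z_0\in S,\ Z_\alpha\in S)\le\mu(S)^{2/(1+\cos\alpha)}\qquad(0\le\alpha\le\pi/2).$$
In this range, therefore, $p(\alpha)\ge1-i^{-\tan^2(\alpha/2)}\ge1-i^{-\alpha^2/4}$.

Put $\alpha_0=(\log i)^{-1/2}$. Then $\vartheta\le\alpha_0<\pi/2$, so some integer $n\ge1$ has $\alpha_0/2\le n\vartheta\le\alpha_0$. It follows that
$$\phi(S)\ge\frac{p(n\vartheta)}n\ge(1-e^{-1/16})\sqrt{a\log i}.\qquad∎$$

Fix $m$ with $a:=a_{k+1-m}>0$, so that $m\le k-1$. Add $k-m-1$ isolated vertices to the graph of Lemma 8. The resulting graph has $\lambda_{k-m}=0$ and $\lambda_k\le a$. Hence $\lambda_i\le a_i$ for all $i\le k$.

Among any $k$ disjoint nonempty sets, at least $m+1$ avoid the added vertices. The $i$th largest of these has mass at most $1/i$. By Lemma 8 and (1),

$$2\Lambda_k\ge\rho_k^2\ge c^2a\log(m+1),\qquad k\iota_k\ge c\sum_{i=2}^{m+1}\sqrt{a\log i}\ge c'm\sqrt{a\log 2m},$$

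where $c'>0$ is absolute. Maximizing over $m$ proves the theorem. ∎

Taking $a_2=\dots=a_k$ shows that the logarithm in (4) cannot be reduced for general graphs.

## References

* [CF] J. Conroy, A. Filtser, How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs, STOC 2025; arXiv:2504.00278.
* [DHJ] A. Daneshgar, H. Hajiabolhassan, R. Javadi, On the isoperimetric spectrum of graphs and its approximations, J. Combin. Theory Ser. B 100 (2010), 390–412; arXiv:0801.0278.
* [DJ] A. Daneshgar, R. Javadi, On complexity of isoperimetric problems on trees, arXiv:1009.0706.
* [DJM] A. Daneshgar, R. Javadi, L. Miclo, On nodal domains and higher-order Cheeger inequalities of finite reversible Markov processes, Stochastic Process. Appl. 122 (2012).
* [KLLOT] T. C. Kwok, L. C. Lau, Y. T. Lee, S. Oveis Gharan, L. Trevisan, Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap, STOC 2013; arXiv:1301.5584.
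* [KO] G. Kindler, R. O'Donnell, Gaussian noise sensitivity and Fourier tails, CCC 2012.
* [Li] Y. Li, A sharp higher-order Cheeger inequality, arXiv:2609.35369 (2026).
* [LOT] J. R. Lee, S. Oveis Gharan, L. Trevisan, Multiway spectral partitioning and higher-order Cheeger inequalities, J. ACM 61 (2014); arXiv:1111.1055.
* [LRTV] A. Louis, P. Raghavendra, P. Tetali, S. Vempala, Many sparse cuts via higher eigenvalues, STOC 2012.
* [Mi] L. Miclo, On eigenfunctions of Markov processes on trees, Probab. Theory Related Fields 142 (2008).
* [MMSV] K. Makarychev, Y. Makarychev, L. Shan, A. Vijayaraghavan, Higher-order Cheeger inequality for partitioning with buffers, arXiv:2308.10160.
* [Ne] E. Nelson, The free Markoff field, J. Funct. Anal. 12 (1973).
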